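\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\title{\textbf{Fixed circles of isometries on Alexandrov $3$-spheres}}
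\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an Alexandrov $3$-sphere of curvature at least one and an
orientation-preserving isometry whose fixed-point set is a circle. We prove
that the circle has length at most $2\pi$, and that equality occurs only on
suspensions and on joins of two circles. This settles Petrunin's question on
involutions without any smoothness assumption. The same bound holds for the
total length of a one-dimensional fixed set in every three-dimensional
Alexandrov space of curvature at least one, and it fails in dimension five.
The proof bounds the length by a combination of equivariant heat traces, which
we estimate by a positivity argument in $\mathrm{Spin}(4)$. The curvature
hypothesis enters through the recently proved distributional form of
Alexandrov's condition.
\end{abstract}

\section{Introduction}

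Can a closed geodesic fixed by an involution of a $3$-sphere of curvature at
least one be longer than $2\pi$? This question is due to Petrunin
\cite[Section~7]{Gallery}. Shen and Zhang \cite{SZ} showed that it cannot when
the metric is smooth. Petrunin also poses the question for spherical
polyhedral metrics, and Kapovitch, Lebedeva and Petrunin \cite{KLP} record it
as open for Alexandrov metrics. We answer it for all Alexandrov metrics and
find all cases of equality.

\begin{theorem}\label{thm:main}
Let $X$ be an Alexandrov space of curvature at least one that is homeomorphic
to $\Sph^3$. Let $\tau$ be an orientation-preserving isometry whose
fixed-point set is a circle $\gamma$. Then
\[
 \Length(\gamma)\le2\pi .
\]
Equality holds if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is a spherical suspension and $\tau$ fixes its two poles, or
\item $X$ is the spherical join of two circles and $\tau$ acts on each of them
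as a reflection.
\end{enumerate}
In particular, if $X$ is Riemannian, equality forces it to be the unit sphere.
\end{theorem}

An involution with a fixed circle preserves orientation by Smith theory
\cite{Smith}, so the theorem covers Petrunin's question. The circle need not
be a geodesic. The equality case is not treated in \cite{SZ}, even for smooth
metrics.

For the inequality, no topological hypothesis is needed. We write $\cH^k$ for
Hausdorff measure, and we allow Alexandrov spaces to have boundary.

\begin{theorem}\label{thm:total}
Let $\tau$ be an isometry of a three-dimensional Alexandrov space of curvature
at least one. If $\Fix(\tau)$ has Hausdorff dimension less than two, then
$\cH^1(\Fix(\tau))\le2\pi$.
\end{theorem}

This bounds the sum of the lengths of all components. Some restriction on the
dimension is necessary.

\begin{theorem}\label{thm:examples}
There is a five-dimensional Alexandrov space of curvature at least one with an
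isometric involution whose fixed set is a connected graph of length $3\pi$.
For every $k\ge4$, there is an Alexandrov space of curvature at least one with
a finite group of isometries whose common fixed set is a circle of length
$k\pi/2$.
\end{theorem}

Shen and Zhang bound fixed circles of finite groups by $2\pi$ on simply
connected manifolds of any dimension with curvature operator at least one
\cite[Theorem~1.2]{SZ}. Theorem~\ref{thm:examples} shows that Alexandrov's
condition cannot replace their hypothesis. We do not decide the case of smooth
manifolds of dimension at least four with $\sec\ge1$.

The proof in \cite{SZ} fills the cone over $X$ with an equivariant expanding
Ricci soliton. To use it here one would first have to smooth $X$
equivariantly, and we know no way to do so. We work instead with the
nonnegative Laplacians $\Delta_0$ on functions and $\Delta_1$ on one-forms,
and with the traces
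\[
 T_j(t)=\tr\bigl(\tau e^{-t\Delta_j}\bigr),\qquad j=0,1.
\]

\begin{theorem}[Heat trace inequality]\label{thm:heat}
Let $X$ be as in Theorem~\ref{thm:main}, and let $\tau$ be an
orientation-preserving isometry with $\cH^3(\Fix(\tau))=0$. Then the limit
\[
 \Lambda(\tau)=\lim_{t\downarrow0}\sqrt{4\pi t}\,\bigl(3T_0(t)-T_1(t)\bigr)
\]
exists and is at most $2\pi$.
\end{theorem}

A blow-up along $\gamma$ then gives $\Length(\gamma)\le\Lambda(\tau)$.

Several ingredients are borrowed. The cancellation behind
Theorem~\ref{thm:heat} is that of McKean--Singer \cite{MS} on the cone over
$X$, written on the link as in Cheeger's work \cite{Cheeger}. Writing the
Weitzenb\"ock term through squares of infinitesimal rotations is classical
\cite{Poor}, and so is the use of invariant convex sets for semigroups
\cite{Ouhabaz}. Ge, Li and Li \cite{GLL} use a related Gauss--Bonnet
positivity to bound the total scalar curvature of smooth manifolds. A nonsharp
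bound for the length follows from Fujioka's work \cite{Fujioka}, and the long
polygon in Theorem~\ref{thm:examples} is modeled on Petrunin's example of an
extremal subset \cite{Pet97}.

One input is a recent preprint: the theorem of \cite{OAI}, conjectured by
Gigli \cite{Gigli19}, that an Alexandrov curvature bound implies the same
bound on the distributional sectional curvature. We state it as
Theorem~\ref{thm:sec} and use it only in Lemma~\ref{lem:two}. For Riemannian
and polyhedral metrics that statement is elementary, so in those cases our
proof does not depend on \cite{OAI}.

Section~\ref{sec:prelim} develops the vector calculus that we need on $X$.
Section~\ref{sec:heat} proves Theorem~\ref{thm:heat}.
Section~\ref{sec:fixed} compares $\Lambda(\tau)$ with the length and proves
the other three theorems.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $X$ is an oriented Alexandrov space of curvature at
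least one homeomorphic to $\Sph^3$. Integrals are taken against $\cH^3$, and
vector fields are identified with one-forms.

\subsection{Charts and Sobolev calculus}

We use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item An open set $X^*\subset X$ of full measure is a smooth manifold with
locally bi-Lipschitz charts and a measurable Riemannian metric. Its complement
has zero capacity: there are Lipschitz functions $\chi_k:X\to[0,1]$, compactly
supported in $X^*$, that tend to $1$ in $W^{1,2}(X)$. See \cite{KMS} and
\cite[Section~2]{KS}.

\item Let rescalings $X_i$ of $X$ converge to a tangent cone $T$, and let
$T^\circ\subset T$ be open and locally Euclidean. Then the convergence is
realized by open embeddings $\iota_i:U_i\to X_i$, where the $U_i$ exhaust
$T^\circ$ and the local bi-Lipschitz constants tend to one. See
\cite[Section~9]{BGP} and \cite{Shioya}.

\item $X$ is an $\mathrm{RCD}(2,3)$ space \cite{Pet11,ZZ}, so the calculus of
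\cite{Gigli18} applies. A \emph{test function} is a Lipschitz function $f$
with $\Delta_0f\in W^{1,2}$. A \emph{test field} is a finite sum of fields
$f\nabla g$ with $f,g$ test functions. Let $\cW$ be the closure of the test
fields in the norm $(\|V\|_2^2+\|\nabla V\|_2^2)^{1/2}$. It contains
$\nabla f$ whenever $\Delta_0f\in L^2$. The covariant derivative is metric and
torsion-free, $\nabla V=0$ almost everywhere on $\{V=0\}$, and
$\dv V=\tr\nabla V$ \cite{Han}. With $\curl V=*dV$, Bochner's inequality reads
\begin{equation}\label{eq:bochner}
 \int|\nabla V|^2+2|V|^2\le\int(\dv V)^2+|\curl V|^2,\qquad V\in\cW.
\end{equation}
The right side is a closed form on $\cW$, and its operator is $\Delta_1$.

\item The kernels $p_t$ of $e^{-t\Delta_0}$ and $P_t$ of $e^{-t\Delta_1}$
satisfy $\|P_t(x,y)\|_{\rm op}\le p_t(x,y)$ \cite{Braun}, and
$p_t(x,y)\le Ct^{-3/2}e^{-d(x,y)^2/5t}$ for $t\le1$ \cite{JLZ}. Hence both
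spectra are discrete, with $O(\lambda^{3/2})$ eigenvalues below $\lambda$. The
sup norms of normalized eigenvectors grow at most polynomially in the
eigenvalue.
\end{enumerate}

Put $\cA=W^{1,2}(X)\cap L^\infty$ and $\cV=\cW\cap L^\infty$. Then $\cV$ is an
$\cA$-module, inner products of its elements lie in $\cA$, and the product
rules hold. For $U,V\in\cV$ set
\[
 B(U,V)=U\dv V-V\dv U-[U,V].
\]
Two integrations by parts give
\begin{equation}\label{eq:B}
 \int\ip{B(U,V)}{\nabla h}=0
\end{equation}
for test functions $h$, and hence for all $h\in W^{1,2}$.

\subsection{The curl and the cross product}

Stokes' formula on $X^*$ and the cutoffs $\chi_k$ give
$\int df\wedge dg\wedge dh=0$ for Lipschitz functions. Therefore
\begin{equation}\label{eq:stokes}
 \int\ip{\curl V}{f\nabla g}=\int\ip V{\nabla f\times\nabla g}
 \qquad(f,g\text{ Lipschitz}),
\end{equation}
first for test fields $V$ and then for all $V\in\cW$. Thus $\curl$ is
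symmetric on $\cW$, its values are orthogonal to gradients, and in charts
$dV$ is the distributional exterior derivative.

\begin{lemma}\label{lem:poincare}
Let $O$ be $X$ or an open subset homeomorphic to $\R^3$. Let
$\alpha\in L^2(O)$ be a one-form with $\int\alpha\wedge df\wedge dg=0$ for all
Lipschitz $f,g$ compactly supported in $O$. Then $\alpha=du$ on $O\cap X^*$,
where the truncations of $u$ lie in $W^{1,2}_{\rm loc}(O)$. If $\alpha$ is
bounded, $u$ is locally Lipschitz on $O$.
\end{lemma}

\begin{proof}
The form is closed on $O\cap X^*$, so we examine its period along a smooth
embedded loop $c\subset O\cap X^*$. Project a tube $c\times D^2$ to $D^2$ and
collapse the boundary. This gives a Lipschitz map $F:O\to\Sph^2$, constant
outside a compact set. Up to a nonzero factor the period is
$\int\alpha\wedge F^*\omega$, where $\omega$ is the area form.

Since $H^2_c(O;\Z)=0$, the map $F$ has a continuous lift through the Hopf map
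that is constant outside a compact set. Approximating this lift and projecting
back to the fibers, we get a Lipschitz lift $(f_1,\dots,f_4)$ with the same
property. Then $F^*\omega$ is a constant multiple of
$df_1\wedge df_2+df_3\wedge df_4$, so the period vanishes.

Hence $\alpha=du$ on $O\cap X^*$. The cutoffs $\chi_k$ show that truncations
of $u$ are Sobolev across $X\setminus X^*$. Finally, Sobolev functions with
bounded gradient are locally Lipschitz.
\end{proof}

Let $\cD$ be the orthogonal complement of the gradients in $L^2$.

\begin{lemma}\label{lem:curl}
The operator $\curl$, with domain $\cW\cap\cD$, is self-adjoint in $\cD$, and
its square is $\Delta_1|_\cD$. If $U,V\in\cV$, then $U\times V\in\cV$, and
$\nabla(U\times V)$ is given by the product rule.
\end{lemma}

\begin{proof}
The gradient part of $V\in\cW$ is $\nabla f$ with $\Delta_0f=-\dv V\in L^2$.
So both parts of $V$ lie in $\cW$. By \eqref{eq:bochner}, $\curl$ has closed
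range in $\cD$. Suppose $\alpha\in\cD$ is orthogonal to this range. Then it is
orthogonal to $\nabla f\times\nabla g$ for test functions, and by heat flow
approximation for Lipschitz functions. By Lemma~\ref{lem:poincare}, $\alpha$
is an $L^2$ limit of gradients, so $\alpha=0$. A surjective symmetric operator
is self-adjoint, which proves the first assertion.

It follows that an $L^2$ field lies in $\cW$ as soon as its weak divergence
and its weak curl, tested against $\cW$, lie in $L^2$. Symmetry of $\curl$,
applied to $hU$ and $V$ for test functions $h$, gives
\[
 \dv(U\times V)=\ip{\curl U}V-\ip U{\curl V}.
\]
For a test field $Y$,
\[
 \int\ip{U\times V}{\curl Y}=\int\ip{\nabla_UY}V-\ip{\nabla_VY}U
 =\int\ip Y{B(U,V)}.
\]
Hence $U\times V\in\cV$.

For $Y\in\cV$, the function $\ip{U\times V}Y$ lies in $\cA$, and its square is
a Gram determinant. Differentiating the square gives the product rule for this
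function wherever it is nonzero. Now replace $(U,V,Y)$ by
$(U,V,Y)+s(U',V',Y')$, with $s$ rational and $U',V',Y'$ from a countable
family of test fields that spans almost every tangent space. Both sides of the
rule are polynomial in $s$, so it holds almost everywhere.
\end{proof}

Fix a measurable oriented orthonormal frame. A list $u$ of elements of $\cA$
and $\cV$ becomes a map to a direct sum $\F$ of copies of $\R$ and $\R^3$, and
so does its covariant derivative $\nabla_Yu$. If $F:\F\to\F$ is $C^1$ and
$SO(3)$-equivariant, then $F(u)$ is again such a list, and
\begin{equation}\label{eq:chain}
 \nabla_YF(u)=dF_u(\nabla_Yu).
\end{equation}
Indeed, equivariant polynomial maps are built from inner and cross products,
by Weyl's theorem on the invariants of $SO(3)$. For them Lemma~\ref{lem:curl}
applies. In general, approximate $F$ by polynomials in $C^1$ on a ball and
average over $SO(3)$.

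\subsection{Sectional curvature}

Gigli's curvature tensor \cite{Gigli19} is
\[
 R(U,V,Y,Z)=\int\ip{\nabla_UY}{\nabla_VZ}-\ip{\nabla_VY}{\nabla_UZ}
 +\ip{\nabla_{B(U,V)}Y}Z .
\]
On test fields it is antisymmetric in each pair, and a test function can be
moved from any argument to any other \cite[Proposition~2.7]{Gigli19}.

\begin{theorem}[{\cite[Theorem~1.1, (A)$\Rightarrow$(B)]{OAI}}]\label{thm:sec}
On an Alexandrov space of dimension at least two and curvature at least one,
\[
 R(U,V,V,fU)\ge\int f\bigl(|U|^2|V|^2-\ip UV^2\bigr)
\]
for all test fields $U,V$ and all test functions $f\ge0$.
\end{theorem}

For a metric that is smooth outside a closed set of zero capacity, this
follows by cutting off $f$ and integrating by parts.

The symmetries and the inequality extend to fields in $\cV$ and functions in
$\cA$, because $R$ is continuous under uniformly bounded convergence in $\cW$.
To approximate $V\in\cV$, take test fields $V_k\to V$ and make them uniformly
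bounded by cutoff factors $\eta(|V_k|^2)$. For each fixed $k$, approximate
this factor by the heat flow.

The weak form of $\mathrm{Ric}-2$ is the symmetric bilinear form
\begin{align*}
 \rho(U,V)&=\int\dv U\dv V+\ip{\curl U}{\curl V}-\ip{\nabla U}{\nabla V}-2\ip UV\\
 &=\int\dv U\dv V-\tr(\nabla U\circ\nabla V)-2\ip UV .
\end{align*}
By \eqref{eq:bochner}, $0\le\rho(V,V)\le C\|\nabla V\|_2^2$. For $f\in\cA$ and
$U,V\in\cV$, the difference $\rho(fU,V)-\rho(U,fV)$ equals
$\int\ip{B(U,V)}{\nabla f}$, so it vanishes by \eqref{eq:B}.

\begin{lemma}\label{lem:two}
Let $V_a,W_a\in\cV$ be finitely many fields. Suppose that, at almost every
point, $\sum_a\ip{n\times V_a}{n\times W_a}\ge0$ for all tangent vectors $n$.
Then $\sum_a\rho(V_a,W_a)\ge0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a measure on Gram matrices.}
List all the fields as $F_1,\dots,F_N$. Let $\Gamma=(\ip{F_a}{F_b})$, and let
$\mathcal G$ be its essential range, a compact set of symmetric matrices. For
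smooth functions $\phi$ of a symmetric matrix, put
$M_{ab}(\phi)=\rho(\phi(\Gamma)F_a,F_b)$. If $\phi>0$ on $\mathcal G$, moving
$\sqrt{\phi(\Gamma)}$ to the second argument shows that $M(\phi)$ is positive
semidefinite. So $M=m\,d\kappa$, where $\kappa$ is a finite measure on
$\mathcal G$ and $m\ge0$ is a matrix function. For smooth coefficients
$c,c'$,
\begin{equation}\label{eq:gram}
 \rho\Bigl(\sum c_a(\Gamma)F_a,\sum c'_b(\Gamma)F_b\Bigr)
 =\int_{\mathcal G}c^Tm\,c'\,d\kappa .
\end{equation}

We claim that $m(\Gamma)$ annihilates $\ker\Gamma$ for $\kappa$-almost every
$\Gamma$. Let $V=\sum c_a(\Gamma)F_a$ and
$V_\epsilon=\eta(|V|^2/\epsilon)V$, where $\eta$ is a cutoff with $\eta(0)=1$.
Since $\nabla V=0$ almost everywhere on $\{V=0\}$, we have
$\|\nabla V_\epsilon\|_2\to0$. By \eqref{eq:gram},
\[
 \int_{\{c^T\Gamma c=0\}}c^Tm\,c\,d\kappa
 \le\rho(V_\epsilon,V_\epsilon)\longrightarrow0 .
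\]
Take for $c$ the columns of $\sum_{j=0}^r\sigma_{r-j}(\Gamma)(-\Gamma)^j$,
where $\sigma_j$ are the elementary symmetric functions of the eigenvalues.
These columns span $\ker\Gamma$ when $\Gamma$ has rank $r$. The claim follows.

Each $\Gamma\in\mathcal G$ is the Gram matrix of vectors $v_a,w_a\in\R^3$ that
satisfy the hypothesis, and we may now view $m(\Gamma)$ as a nonnegative form
on their span. Let $A$ be the symmetric part of $\sum v_a\otimes w_a$. The
hypothesis says that $(\tr A)I-A\ge0$, and
$\sum\rho(V_a,W_a)=\int\ip mA\,d\kappa$. We show that $\ip mA\ge0$ almost
everywhere.

\emph{Step 2: rank at most two.}
Here $A$ has a zero eigenvalue. The sum of any two of its eigenvalues is
nonnegative, so $A\ge0$ and $\ip mA\ge0$.

\emph{Step 3: rank three.}
Let $O$ be a small neighborhood of a matrix of rank three in $\mathcal G$. The
Gram--Schmidt process gives fields $e_i=\sum c_{ia}(\Gamma)F_a$, $i=1,2,3$,
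with smooth coefficients, that are orthonormal on $\Gamma^{-1}(O)$. Almost
everywhere on that set,
\[
 \ip{\nabla e_i}{e_j}=-\ip{e_i}{\nabla e_j},\qquad
 \sum_i(\nabla_{e_i}e_i+e_i\dv e_i)=0 .
\]
Let $f=\phi(\Gamma)$, with $\phi\ge0$ supported in $O$. Inserting these
identities in the definition of $R$ gives, for $Y=e_j$ and $Z=fe_j$,
\[
 \sum_iR(e_i,Y,Z,e_i)=\int\dv Y\dv Z-\tr(\nabla Y\circ\nabla Z).
\]
Both integrands vanish almost everywhere on $\{f=0\}$. Put
$K_{ij}=R(e_i,e_j,e_j,fe_i)$. Then $K_{ij}=K_{ji}$, $K_{jj}=0$, and
$\rho(fe_j,e_j)=\sum_iK_{ij}-2\int f$. By Theorem~\ref{thm:sec},
\[
 \rho(fe_1,e_1)+\rho(fe_2,e_2)-\rho(fe_3,e_3)=2\Bigl(K_{12}-\int f\Bigr)\ge0.
\]
Apply this to a countable dense set of constant rotations of the frame. By
\eqref{eq:gram}, the form $s=\frac12(\tr m)I-m$ is nonnegative almost
everywhere in $O$. Hence $\ip mA=\ip s{(\tr A)I-A}\ge0$.
\end{proof}

\section{The heat trace inequality}\label{sec:heat}

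Throughout this section $\tau$ is as in Theorem~\ref{thm:heat}. It acts
unitarily on functions and fields, and commutes with $\nabla$, $\dv$, $\curl$
and the cross product.

\subsection{Four operators}

Identify $E=\R\oplus\R^3$ with the quaternions, and let
$G=\Sph^3\times\Sph^3$. Let $\pi_0$ be the trivial representation of $G$ on
$\R$, and define representations on $E$ and $\R^3$ by
\[
 \pi_E(a,b)q=aq\bar b,\qquad \pi_+(a,b)v=av\bar a,\qquad
 \pi_-(a,b)v=bv\bar b .
\]
Their characters satisfy
\begin{equation}\label{eq:char}
 2\tr\pi_0-2\tr\pi_E+\tr\pi_++\tr\pi_-
 =4(\operatorname{Re}a-\operatorname{Re}b)^2\ge0 .
\end{equation}
The diagonal of $G$ rotates each copy of $\R^3$ in the standard way. So a
section of one of these representations is a function, a pair $(f,V)$, or a
field $V$.

For $Y\in\R^3$, let $J_Y$ and $S_Y$ be the actions of the Lie algebra elements
$(Y/2,Y/2)$ and $(Y/2,-Y/2)$. Then $J_Y$ kills scalars and acts on vectors by
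$Y\times{}$. Also $S_Y(f,V)=(-\ip YV,fY)$ on $E$, and $S_YV=\pm Y\times V$ for
$\pi_\pm$. For a section $u$ with vector part $V$, define
\[
 D_Yu=\nabla_Yu+S_Yu,\qquad Q(u)=\int|Du|^2+\rho(V,V)\ge0 .
\]
Let $H_0,H_E,H_+,H_-$ be the operators of the forms $Q(u)+\|u\|_2^2$. Then
$H_0=\Delta_0+1$. Expanding and integrating by parts, the other forms are
\begin{align*}
 H_E&:\quad\int|\nabla f|^2+(\dv V+2f)^2+|\curl V|^2,\\
 H_\pm&:\quad\int(\dv V)^2+|\curl V\mp V|^2 .
\end{align*}

Write the distinct eigenvalues of $\Delta_0$ as $\nu^2-1$, with $\nu\ge1$. Let
$\mu$ run over the distinct eigenvalues of $\curl$ on $\cD$; by
\eqref{eq:bochner}, $\mu^2\ge2$. Let $a_\nu$ and $b_\mu$ be the traces of
$\tau$ on the corresponding eigenspaces. By Lemma~\ref{lem:curl}, these
spectra determine those of the four operators:
\begin{itemize}
\item A nonconstant eigenfunction $\phi$ with eigenvalue $\lambda=\nu^2-1$
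gives the eigenvalue $\nu^2$ of $H_0$, and of $H_\pm$ through $\nabla\phi$. On
the span of $(\phi,0)$ and $(0,\nabla\phi/\sqrt\lambda)$, the matrix of $H_E$
is
$\left(\begin{smallmatrix}\lambda+4&-2\sqrt\lambda\\-2\sqrt\lambda&\lambda\end{smallmatrix}\right)$.
Its eigenvalues are $(\nu+1)^2$ and $(\nu-1)^2$.
\item The constants give the eigenvalue $1$ of $H_0$ and $4$ of $H_E$.
\item An eigenfield of $\curl$ gives the eigenvalue $\mu^2$ of $H_E$ and
$(\mu\mp1)^2$ of $H_\pm$.
\end{itemize}
Put $\theta_t(s)=e^{-ts^2}$ and
$\delta\theta(s)=\theta(s+1)+\theta(s-1)-2\theta(s)$. The list gives
\begin{align}
 Z(t)&:=2\tr(\tau e^{-tH_0})-2\tr(\tau e^{-tH_E})
       +\tr(\tau e^{-tH_+})+\tr(\tau e^{-tH_-})\notag\\
 &=2\theta_t(0)-2\theta_t(1)-2\sum_\nu a_\nu\,\delta\theta_t(\nu)
       +\sum_\mu b_\mu\,\delta\theta_t(\mu).\label{eq:Z}
\end{align}

\subsection{Positivity}

\begin{proposition}\label{prop:positive}
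$Z(t)\ge0$ for all $t>0$.
\end{proposition}

\begin{proof}
Let $\F$ be the direct sum of the endomorphism algebras of the four
representation spaces. The group $G$ acts on $\F$ by left multiplication. Let
$\cK\subset\F$ be the closed convex cone generated by the elements
\[
 \pi(g)=(\pi_0(g),\pi_E(g),\pi_+(g),\pi_-(g)),\qquad g\in G.
\]
It is $G$-invariant and closed under products. The operators
$H_0,H_E,H_\pm$ act on the columns of an $\F$-valued section; call the
resulting operator $H$.

\emph{The semigroup preserves $\cK$.}
Let $\Phi$ be a radial mollification of $\frac12\dist(\cdot,\cK)^2$. It is
smooth, convex and $G$-invariant, and its Hessian is bounded. Let
$u=e^{-t(H-1)}u_0$. For $t>0$, this section is bounded by (F4) and the list of
eigenvectors above. By \eqref{eq:chain}, the Euclidean gradient
$w=\operatorname{grad}\Phi(u)$ lies in the form domain.

Invariance of $\Phi$ gives $\Hess\Phi(u)Au=Aw$ for each $A$ in the Lie
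algebra of $G$. Taking $A=S_Y$ and using \eqref{eq:chain}, we get
$D_Yw=\Hess\Phi(u)D_Yu$. Hence $\ip{Du}{Dw}\ge0$. Taking $A=J_n$, we get
\[
 \sum_a\ip{n\times V_a}{n\times W_a}=\ip{J_nu}{J_nw}
 =\ip{J_nu}{\Hess\Phi(u)J_nu}\ge0,
\]
where $V_a$ and $W_a$ are the vector parts of the columns of $u$ and $w$. By
Lemma~\ref{lem:two},
\[
 \frac d{dt}\int\Phi(u)=-\int\ip{Du}{Dw}-\sum_a\rho(V_a,W_a)\le0 .
\]
Letting the mollification radius tend to zero shows that
$\int\dist(u,\cK)^2$ does not increase.

\emph{The trace.}
Apply this to $u_0=1_U\pi(1)$ for measurable sets $U$. It follows that the
kernel $k(x,y)$ of $e^{-tH/2}$ lies in $\cK$ almost everywhere. So does the
kernel $k'$ of $\tau e^{-tH/2}$, because the differential of $\tau$ lies in
$SO(3)$ almost everywhere. Let $\ell$ be the linear functional on $\F$ that
takes the combination of traces in \eqref{eq:char}. It is nonnegative on
$\cK$, so
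\[
 Z(t)=\iint\ell\bigl(k'(x,y)k(y,x)\bigr)\,dx\,dy\ge0 .\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
By (F4), $|T_1(t)|\le3T_0(t)$. Also
$T_0(t)=\int p_t(x,\tau x)\,dx=o(t^{-3/2})$, by dominated convergence, since
the fixed set is null. Put
\[
 M(t)=2\sum a_\nu\theta_t(\nu)-\sum b_\mu\theta_t(\mu).
\]
Since $T_1=T_0-1+\sum b_\mu\theta_t(\mu)$, we have
\begin{equation}\label{eq:M}
 3T_0-T_1=M+2(1-e^{-t})T_0+1=M+o(t^{-1/2}).
\end{equation}

Let $\psi(s)=\int_\epsilon^\infty t^{-3/2}\theta_t(s)\,dt$. For $s>0$,
\[
 \psi'(s)=-2\sqrt\pi\,\operatorname{erfc}(\sqrt\epsilon\,s),\qquad
 \psi''(s)=4\sqrt\epsilon\,e^{-\epsilon s^2}.
\]
Thus $\psi(0)-\psi(1)\to2\sqrt\pi$ as $\epsilon\to0$. For $|s|\ge1$, Taylor's
formula gives
\begin{align*}
 \delta\psi(s)&=4\sqrt\epsilon\int_{-1}^1(1-|h|)e^{-\epsilon(s+h)^2}dh\\
 &=4\sqrt\epsilon\Bigl(\theta_\epsilon(s)+\frac\epsilon{12}F(\epsilon s^2)
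   +O\bigl(\epsilon^2e^{-\epsilon s^2/2}\bigr)\Bigr),
\end{align*}
where $F(x)=(4x-2)e^{-x}$. We claim that
\begin{equation}\label{eq:karamata}
 \epsilon^{3/2}\Bigl(2\sum a_\nu F(\epsilon\nu^2)
 -\sum b_\mu F(\epsilon\mu^2)\Bigr)\longrightarrow0 .
\end{equation}
With $e^{-cx}$, $c>0$, in place of $F$, this holds because
$M(t)=o(t^{-3/2})$. Now approximate $e^{x/2}F(x)$ uniformly by polynomials in
$e^{-x}$. The eigenvalue count in (F4) controls the error, and
\eqref{eq:karamata} follows. The same count disposes of the $O$-term.

Integrating \eqref{eq:Z} term by term therefore gives
\[
 \int_\epsilon^\infty t^{-3/2}Z(t)\,dt
 =4\sqrt\pi-4\sqrt\epsilon\,M(\epsilon)+o(1).
\]
By Proposition~\ref{prop:positive}, the left side increases as $\epsilon$
decreases. It is bounded by \eqref{eq:M}, because $3T_0-T_1\ge0$. So the limit
$\Lambda(\tau)$ exists, and
\begin{equation}\label{eq:identity}
 \Lambda(\tau)=2\pi-\frac{\sqrt\pi}2\int_0^\infty t^{-3/2}Z(t)\,dt\le2\pi .
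\end{equation}
\end{proof}

\section{Fixed circles and the length comparison}\label{sec:fixed}

In the next two subsections, $\tau$ and $\gamma$ are as in
Theorem~\ref{thm:main}.

\subsection{Tangent cones along the circle}

\begin{lemma}\label{lem:tangent}
The circle $\gamma$ has finite length $L$. Parametrize it by arclength. For
every $s$, we have $|s'-s|\le2d(\gamma(s),\gamma(s'))$ for $s'$ near $s$. For
almost every $s$, every blow-up at $\gamma(s)$ has the following form. The
space is $T=\R\times C$, where $C$ is the cone over a circle of length
$2\pi a\le2\pi$. The rescaled curves converge to the axis with unit speed. The
isometry converges to $\mathrm{id}\times\sigma$, where $\sigma$ is a
nontrivial rotation.
\end{lemma}

\begin{proof}
Let $p\in\gamma$. On a small punctured ball about $p$, the Alexandrov gradient
of $\dist_p$ has norm at least $1/2$; see \cite{Pet07} for gradient curves.
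These curves are unique, so those that start on $\gamma$ stay on $\gamma$.
Along them, $\dist_p$ grows at least half as fast as arclength until they
leave the ball. A gradient curve that starts on $\gamma$ close to $p$ must
therefore run along $\gamma$ away from $p$. Let the starting point tend to $p$
from either side. This proves the first two assertions.

By metric differentiability \cite{Kirchheim}, for almost every $s$,
\[
 d(\gamma(s+h),\gamma(s+h'))=|h-h'|+o(|h|+|h'|).
\]
The rescaled curves then subconverge to a line through the vertex, which is
fixed by $d\tau$. The splitting theorem gives $T=\R\times C$ and
$d\tau=\mathrm{id}\times\sigma$, and $C$ has no boundary because $X$ has none.
Geodesics are determined by their initial directions, so
$\sigma\ne\mathrm{id}$. In the charts (F2) on the complement of the axis,
$\tau$ converges locally uniformly to $d\tau$. Thus $\sigma$ preserves
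orientation.
\end{proof}

\subsection{Length from heat traces}

\begin{proposition}\label{prop:length}
$L\le\Lambda(\tau)$.
\end{proposition}

\begin{proof}
Let $p'_t$ and $P'_t$ be the kernels of $\tau e^{-t\Delta_0}$ and
$\tau e^{-t\Delta_1}$. By (F4), the density
\[
 w_t(x,y)=3p'_{t/2}(x,y)p_{t/2}(y,x)
 -\tr\bigl(P'_{t/2}(x,y)P_{t/2}(y,x)\bigr)
\]
is nonnegative. Its integral over $X\times X$ is $3T_0(t)-T_1(t)$. Choose a
Borel nearest-point map $\varpi:X\to\R/L\Z$ to $\gamma$, and put
$A(s,t)=\{x:|\varpi(x)-s|<\sqrt t\}$. For small $t$,
\[
 \int_0^L\iint_{A(s,t)\times X}w_t\,dx\,dy\,ds=2\sqrt t\,(3T_0(t)-T_1(t)).
\]
By Fatou's lemma, it suffices to prove, for almost every $s$, that
\begin{equation}\label{eq:local}
 \liminf_{t\downarrow0}\iint_{A(s,t)\times X}w_t\ge\frac2{\sqrt{4\pi}} .
\end{equation}

Fix $s$ as in Lemma~\ref{lem:tangent}, and let $t_i\downarrow0$. Rescale $X$
by $t_i^{-1/2}$ to obtain spaces $X_i$, so that time $t_i$ becomes time one.
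We pass to subsequences freely. Let $T^\circ$ be the complement of the axis in
$T$, and use the charts (F2), in which the metrics converge uniformly to the
flat one. Let $z$ be the coordinate along the axis. By
Lemma~\ref{lem:tangent}, each compact subset of $T^\circ\cap\{|z|<1\}$ lies in
$A(s,t_i)$ for large $i$.

We show that the four kernels converge in
$L^2_{\rm loc}(T^\circ\times T^\circ)$ to those of the Friedrichs Laplacians
on $T^\circ$. We treat one-forms; the argument for functions is the same and
simpler.

\emph{Step 1: weak convergence.}
Let $\eta$ be a smooth compactly supported one-form on $T^\circ$, and let
$\lambda>0$. On $X_i$, put $\alpha_i=(\lambda+\Delta_1)^{-1}\eta$ and
$h_i=\dv\alpha_i$. By (F4), the $\alpha_i$ are uniformly bounded. By the
spectral theorem, $\alpha_i$, $d\alpha_i$, $h_i$ and $dh_i$ are bounded in
$L^2$. For smooth compactly supported $\zeta$ and $\phi$,
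Lemma~\ref{lem:curl} and \eqref{eq:stokes} give
\[
 \int\lambda\ip{\alpha_i}\zeta+\ip{d\alpha_i}{d\zeta}-\ip{dh_i}\zeta
 =\int\ip\eta\zeta,\qquad
 \int h_i\phi=-\int\ip{\alpha_i}{d\phi}.
\]
No derivative of the metric occurs here. So any weak limit $\alpha$ is a
bounded $L^2$ solution of $(\lambda+\nabla^*\nabla)\alpha=\eta$ on $T^\circ$.

Such a solution is unique. Indeed, the difference $v$ of two solutions
satisfies $\lambda\int\chi^2|v|^2\le\int|\nabla\chi|^2|v|^2$ for compactly
supported $\chi$. The right side tends to zero if we use logarithmic cutoffs
at the axis and then cutoffs at infinity. The Friedrichs resolvent gives a
bounded solution by Kato's inequality, so it gives $\alpha$.

The functions $(\lambda+x)^{-1}$ span a dense subspace of $C_0[0,\infty)$.
Hence the heat kernels converge as distributions.

\emph{Step 2: compactness.}
For almost every $y$ and every unit vector $e$, we have
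$P_{1/2}(\cdot,y)e=e^{-\Delta_1/4}(P_{1/4}(\cdot,y)e)$. By (F4), this field,
its divergence and its curl are bounded in $L^2(X_i)$, uniformly in $i,y,e$.
Multiply it by a cutoff in a flat cube. The Euclidean curl of the resulting
one-form is bounded in $L^2$. Its Euclidean divergence is an $L^2$-bounded
function plus the divergence of a field of $L^2$ norm $o(1)$. By the Fourier
transform, the form lies within $o(1)$ in $L^2$ of a fixed bounded subset of
$W^{1,2}$.

By symmetry, the same holds in the other variable. The Kolmogorov--Riesz
criterion now upgrades Step~1 to $L^2_{\rm loc}$ convergence.

The same bounds hold for $P'_{1/2}$, since $\tau$ commutes with $\dv$ and
$\curl$. To identify its limit, pair the strongly convergent forms
$e^{-\Delta_1/2}\eta$ with the pullbacks $\tau^*\zeta$. The latter converge
weakly, because in the charts the maps $\tau$ are uniformly Lipschitz and
converge locally uniformly.

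\emph{Step 3: the model.}
Since $w_t\ge0$, we may restrict the integral in \eqref{eq:local} to compact
subsets of $T^\circ\times T^\circ$, pass to the limit, and then exhaust. The
heat kernels of $\R\times C$ are products. So the lower limit is at least
$2(4\pi)^{-1/2}\,\mathcal I$, where $\mathcal I$ is the integral over $C$ of
the diagonal density of
$2\sigma e^{-\Delta_0}-\tr(\sigma e^{-\Delta_1})$. It remains to show that
$\mathcal I=1$.

Use polar coordinates $(r,\vartheta)$, with $\vartheta\in\R/2\pi a\Z$, and let
$\beta$ be the angle of $\sigma$. On the $k$th Fourier mode, the scalar
Laplacian is the Bessel operator of order $\nu_k=|k|/a$. On the two complex
components of a one-form, the orders are $\nu_k+1$ and $|\nu_k-1|$. At time
one, the Bessel heat kernel of order $\nu$ has diagonal density
$\frac12e^{-x}I_\nu(x)\,dx$, where $x=r^2/2$.

Since $a\le1$, either $\nu_k=0$ or $\nu_k\ge1$. In both cases
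$I_{\nu_k+1}+I_{|\nu_k-1|}=2I'_{\nu_k}$. The part of $\mathcal I$ over
$\{x<x_0\}$ is therefore
\[
 \sum_ke^{ik\beta/a}\int_0^{x_0}e^{-x}(I_{\nu_k}-I'_{\nu_k})\,dx
 =1-\sum_ke^{ik\beta/a}e^{-x_0}I_{\nu_k}(x_0).
\]
The last sum is $4\pi a$ times the scalar heat kernel of $C$ at
$(y,\sigma y)$, where $|y|^2=2x_0$. It tends to zero as $x_0\to\infty$ by the
Gaussian bound. Thus $\mathcal I=1$.
\end{proof}

\subsection{Proofs of the comparison theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:length} and Theorem~\ref{thm:heat} give $L\le2\pi$. In
case (a), $\gamma$ consists of two meridians. In case (b), it consists of four
arcs of length $\pi/2$. So equality holds in both cases. A suspension or a
join of two circles whose tangent cones are all Euclidean is the unit sphere.

Suppose now that $L=2\pi$. By \eqref{eq:identity}, $Z$ vanishes identically.
Multiplying by $e^t$ and letting $t\to\infty$ gives
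\begin{equation}\label{eq:traces}
 2-2t_E+t_++t_-=0,
\end{equation}
where $t_\bullet$ is the trace of $\tau$ on $N_\bullet=\ker(H_\bullet-1)$.

The space $N_E$ is equivariantly isomorphic to $\ker(\Delta_0-3)$. The space
$N_\pm$ consists of the bounded fields in $\cW$ with
$\nabla_YV=\mp Y\times V$. Indeed, $Q(V)=0$ implies this equation, and the
equation implies $\curl V=\pm2V$. Such fields have constant inner products and
are closed under the cross product. So $N_\pm$ is a subalgebra of
$(\R^3,\times)$, on which $\tau$ acts by an orthogonal automorphism. Hence
$t_\pm\ge-1$, with equality only if $\tau$ has the eigenvalue $-1$ on $N_\pm$.

\emph{Case 1: $N_E\ne0$.}
By the Obata theorem of \cite{Ketterer}, every nonzero element of
$\ker(\Delta_0-3)$ is a multiple of $\cos\dist_p$, where $p$ is a pole of a
suspension structure. Split off the Euclidean factor of the cone over $X$.
This gives $X=\Sph^{k-1}*Y$, with $\operatorname{diam}Y<\pi$ and
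$k=\dim N_E$, and $\tau$ preserves the factors.

If $\tau$ fixes a point of $\Sph^{k-1}$, we are in case (a). Otherwise
$\gamma\subset Y$, so $k\le2$. For $k=2$, this gives $L<2\pi$. For $k=1$, it
gives $t_E=-1$, contrary to \eqref{eq:traces}.

\emph{Case 2: $N_E=0$.}
Now $t_+=t_-=-1$, so there are unit fields $V_\pm\in N_\pm$ with
$\tau V_\pm=-V_\pm$. Put $\xi=(V_++V_-)/2$, $\zeta=(V_+-V_-)/2$ and
$u=|\xi|^2$. Then $\xi\perp\zeta$, $|\zeta|^2=1-u$, and
\[
 \nabla_Y\xi=-Y\times\zeta,\quad\nabla_Y\zeta=-Y\times\xi,\quad
 \nabla u=2\xi\times\zeta,\quad\dv\nabla u=4(1-2u).
\]
So $u$ is Lipschitz and nonconstant. On $\Omega=\{0<u<1\}$, write
$u=\cos^2r$ with $0<r<\pi/2$. The displayed identities show that
$|\nabla r|=1$ and $\dv\nabla r=2\cot2r$. They also show that $\xi/u$ and
$\zeta/(1-u)$ have zero curl and zero divergence. By
Lemma~\ref{lem:poincare}, these fields have local Lipschitz primitives
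$\vartheta$ and $\varphi$.

The locally defined map
\[
 F=(e^{i\vartheta}\cos r,\ e^{i\varphi}\sin r)\in\Sph^3
\]
has isometric differential almost everywhere and satisfies
$\dv\nabla F=-3F$. In particular it is $1$-Lipschitz on small balls. For $x$
in such a ball, the function $\ip F{F(x)}-\cos\dist_x$ is nonnegative and
vanishes at $x$. It is superharmonic by Laplacian comparison, so it vanishes
on the ball by the strong maximum principle. Thus $F$ is a local isometric
embedding, and it is open by invariance of domain.

The sets $\{\epsilon\le r\le\pi/2-\epsilon\}$ are compact. Hence a component
$\Omega_0$ of $\Omega$ is
\[
 (0,\pi/2)\times\R^2/\mathcal L,\qquad
 dr^2+\cos^2r\,d\vartheta^2+\sin^2r\,d\varphi^2,
\]
for a lattice $\mathcal L$. Its metric completion adds a circle or a point at
each end, so its frontier in $X$ has finite length. Almost every pair of
points is joined by a shortest path that avoids a given closed set of finite
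length; this is the volume comparison argument of \cite[Lemma~3.1]{CC}.
Therefore $\Omega_0$ is dense and $X$ is its completion.

An added point would have a torus as its link. So both coordinate axes of
$\R^2$ meet $\mathcal L$ nontrivially, and $\pi_1(X)$ is the quotient of
$\mathcal L$ by these two intersections. As $X$ is simply connected,
$\mathcal L$ is their direct sum. Thus $X$ is a join of two circles. Finally,
$\tau$ preserves $r$ and reverses $d\vartheta$ and $d\varphi$, which is case
(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
First let $X$ be homeomorphic to $\Sph^3$. We use Smith's theorems
\cite{Smith}. An orientation-reversing involution fixes two points or a
two-sphere, and the latter is excluded. In all other cases, the closure of
$\langle\tau\rangle$ is a compact Lie group \cite{FY} with a nontrivial
orientation-preserving element. It then contains an orientation-preserving
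element $\sigma$ of prime order. The set $\Fix(\sigma)$ contains $\Fix(\tau)$
and is empty or a circle, so Theorem~\ref{thm:main} applies.

Next let $X=X'/\Gamma$, where $\Gamma$ is a finite group of isometries and the
theorem holds for $X'$. Suppose that $\tau$ has a lift normalizing $\Gamma$.
Multiplying by $\Gamma$ gives $|\Gamma|$ lifts $\tau'$, whose fixed sets have
dimension less than two. For $x\in\Fix(\tau)$, there are exactly $|\Gamma|$
pairs $(\tau',x')$ with $x'$ above $x$ and $\tau'x'=x'$. The projection is
$1$-Lipschitz, so
\[
 |\Gamma|\,\cH^1(\Fix(\tau))\le\sum_{\tau'}\cH^1(\Fix(\tau'))
 \le2\pi|\Gamma| .
\]

Three such steps reach every $X$. If $X$ has boundary, pass to its double. If
the result is not orientable, pass to its ramified orientation cover
\cite{HS}. We now have a closed topological $3$-manifold with finite
fundamental group, whose universal cover is $\Sph^3$ by Perelman's theorem.
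Each step preserves the curvature bound, and isometries lift at each step.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Give complex projective spaces the metric with $1\le\sec\le4$. The map
$\sigma=\operatorname{diag}(1,i,-1)$ induces an involution of
$\mathbb{CP}^2/\langle\sigma^2\rangle$. Its fixed points come from those of
$\sigma$ and $\sigma^3$, so there are exactly three. The suspended involution
fixes three meridians, of total length $3\pi$.

For the second example, take a cycle with $k$ vertices. Assign distinct odd
primes $p_e$ to the pairs $e$ of nonadjacent vertices, and put
$m_j=\prod_{e\ni j}p_e$. Two commuting groups act on
$Y_j=\mathbb{CP}^{m_j-1}$. One is the group
$A_j=\Z_{m_j}=\bigoplus_{e\ni j}\Z_{p_e}$ of cyclic shifts of the coordinates.
The other is the dihedral group $D_j$ generated by complex conjugation and
\[
 d_j=\operatorname{diag}(1,\omega,\dots,\omega^{m_j-1}),\qquad
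 \omega=e^{2\pi i/m_j}.
\]
In $\prod A_j$, each $\Z_{p_e}$ occurs twice. Let $\Gamma$ be the sum of the
corresponding diagonal subgroups. The finite group
$G=\prod(A_j\times D_j)/\Gamma$ acts on the Alexandrov space
$X=(Y_1*\dots*Y_k)/\Gamma$, which has curvature at least one.

Consider a point of the join with support $S$ and components $y_j$, $j\in S$.
Its class is fixed by $G$ exactly when its stabilizer maps onto $G$. In that
case the stabilizer of $y_j$ maps onto $D_j$, so it contains an element $ad_j$
with $a\in A_j$. As a matrix, $ad_j$ has a nontrivial scalar commutator with
every nontrivial shift. Hence no nontrivial shift fixes $y_j$. The stabilizer
of $y_j$ is thus the graph of a homomorphism $D_j\to A_j$, which is trivial
because $m_j$ is odd. So $y_j$ is a coordinate point.

Conversely, coordinate points have stabilizer $D_j$ and are permuted simply
transitively by $A_j$. When all the $y_j$ are coordinate points, the class is
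therefore fixed exactly when $\Gamma$ projects onto $\prod_{j\in S}A_j$. This
means that $S$ is a vertex or an edge of the cycle. For such $S$, all choices
of coordinate points are $\Gamma$-equivalent. The fixed set is therefore a
closed polygon with $k$ sides of length $\pi/2$.
\end{proof}

\end{document}
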